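\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\title{The Critical Probability for Bond Bootstrap Percolation\\ in the Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{ques}[equation]{Question}
\newtheorem{prob}[equation]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheoremstyle{case}{}{}{\normalfont}{}{\itshape}{\normalfont:}{ }{}
\theoremstyle{case}
\newtheorem{case}{Case}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vspan}{span}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pb}{p_c^{\mathrm{bond}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\maketitle

\begin{abstract}
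In the \emph{$r$-bond bootstrap percolation process} on a graph $G$, some edges are infected at the outset and, whenever a vertex meets at least $r$ infected edges, all of the edges at that vertex become infected. The initial set \emph{percolates} if the infection reaches every edge; equivalently, if it is weakly saturated for the star with $r+1$ leaves.

We prove that, for every fixed $r\geq2$, the critical probability of this process in the $d$-dimensional hypercube is $2^{-(2+o(1))(d/2)^{1/2^{r-1}}}$, and we obtain the corresponding result for the grid $[n]^d$ whenever $\log n=o(d)$. For $r\geq3$, the exponent was previously known only up to a constant factor. The proof rests on a potential function built from generic linear forms, which refines the linear algebraic lower bound on the size of a percolating set by taking into account the number of places in which each infected edge could lie.
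\end{abstract}

\section{Introduction}

Let $G$ be a graph and let $r$ be a positive integer. The \emph{$r$-bond bootstrap percolation process} starts from a set $A_0$ of ``infected'' edges of $G$ and evolves according to the rule
\[A_j:=A_{j-1}\cup\left\{e\in E(G): \text{some endpoint of $e$ meets at least $r$ edges of }A_{j-1}\right\}.\]
The set $A_0$ \emph{percolates} if every edge is infected in the end. In the language of Bollob\'as~\cite{Bol}, this means that $A_0$ is weakly $(G,S_{r+1})$-saturated, where $S_{r+1}$ is the star with $r+1$ leaves. The process was proposed by Lenormand and Zarcone~\cite{LZ} as a model for a liquid invading a network of capillaries. It is the edge version of the \emph{$r$-neighbour process} of Chalupa, Leath and Reich~\cite{CLR}, in which a vertex becomes infected once $r$ of its neighbours are infected.

The central problem for both processes is to estimate the \emph{critical probability}. Suppose that each edge is placed in $A_0$ independently with probability $p$, and define
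\[\pb(G,r):=\inf\left\{p:\mathbb{P}(A_0\text{ percolates})\geq 1/2\right\}.\]
Let $p_c(G,r)$ be the corresponding quantity for the $r$-neighbour process. For grids $[n]^d$ of fixed dimension, $p_c$ was determined asymptotically by Holroyd~\cite{Hol} for $d=r=2$ and by Balogh, Bollob\'as, Duminil-Copin and Morris~\cite{BBDM} for all $d\geq r\geq2$. When $r$ is fixed and the dimension grows, precise results have been confined to $r=2$. Sharpening a theorem of Balogh and Bollob\'as~\cite{BB} on the hypercube $Q_d$, Balogh, Bollob\'as and Morris~\cite{BBM} determined $p_c([n]^d,2)$ asymptotically whenever $\log n=o(d)$.

Progress for $r\geq3$ began with the extremal problem. Morrison and Noel~\cite{MN} used linear algebra to find the exact size of a smallest percolating set for the $r$-bond process in hypercubes and grids, and deduced a conjecture of Balogh and Bollob\'as on the $r$-neighbour process. Hambardzumyan, Hatami and Qian~\cite{HHQ} gave a second proof using polynomials. That conjecture was motivated by the problem of estimating the critical probability, whose logarithm was very recently determined up to a constant factor. This confirmed a prediction made in~\cite{BBM}.

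\begin{thm}[Chen and Yang~\cite{CY}]
\label{CYthm}
For fixed $r\geq2$ and $d\to\infty$,
\[p_c(Q_d,r)=\exp\left(-\Theta\left(d^{1/2^{r-1}}\right)\right).\]
\end{thm}

Zakharov, Zhu and Zhukovskii~\cite{ZZZ} observed that, by a coupling, the same estimate holds for $\pb(Q_d,r)$. They also showed that, for every fixed subgraph $H$ of a hypercube with minimum degree at least two, a random subgraph of $Q_d$ becomes weakly $(Q_d,H)$-saturated at $p=1/2+o(1)$. Stars are the basic examples which this result does not cover. In this paper, we determine the constant in the exponent for every star. All logarithms are to base two.

\begin{thm}
\label{hyper}
For fixed $r\geq2$ and $d\to\infty$,
\[\log\frac{1}{\pb(Q_d,r)}=(2+o(1))\left(\frac d2\right)^{1/2^{r-1}}.\]
\end{thm}

For $r=2,3,4$, the right side is asymptotic to $(2d)^{1/2}$, $(8d)^{1/4}$ and $(128d)^{1/8}$, respectively. We are not aware of a result in the literature which gives the constant for either process in $Q_d$ for any fixed $r\geq3$. Our proof covers the whole range of grids treated in~\cite{BBM}.

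\begin{thm}
\label{grid}
Let $r\geq2$ be fixed and let $n=n(d)\geq2$ satisfy $\log n=o(d)$. Then
\[\log\frac{1}{\pb([n]^d,r)}=(2+o(1))\left(\frac{d\log n}{2}\right)^{1/2^{r-1}}.\]
\end{thm}

Let us explain where the constant comes from. Write $p=2^{-L}$ and say that an event of probability $2^{-W}$ has \emph{cost} $W$. Define
\begin{equation}
\label{Wdef}
W_1:=L\qquad\text{and}\qquad W_{i+1}:=1+2+\dots+W_i,
\end{equation}
so that $W_r=(2+o(1))(L/2)^{2^{r-1}}$. Starting the $1$-bond process at a given place costs about $W_1$. In the $(i+1)$-bond process, an infected $k$-dimensional subcube gains a dimension if the $i$-bond process percolates in a parallel subcube. As there are $2^k$ places at which to start, this costs about $\max\{W_i-k,0\}$, and summing over $k$ gives $W_{i+1}$. Thus, percolation should be likely once $d$ exceeds $W_r$. This is easy to make rigorous; the same mechanism is used in~\cite{CY}.

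The substance of Theorem~\ref{hyper} is that no other mechanism is appreciably cheaper. The main obstacle is that, for $r\geq3$, the infected regions need not resemble subcubes. Our argument does not require the edges to be infected independently, and so it also yields the lower bound of Theorem~\ref{CYthm} with an explicit constant.

\begin{cor}
\label{site}
For fixed $r\geq2$, we have $\log\left(1/p_c(Q_d,r)\right)\leq(2r+o(1))(d/2)^{1/2^{r-1}}$.
\end{cor}

We do not determine the constant for the $r$-neighbour process.

In Section~\ref{prelim}, we collect some elementary lemmas and outline the proof. Section~\ref{forms} contains the algebraic estimates, which we use in Section~\ref{potential} to build a potential function. The lower bounds on $\pb$ are proved in Section~\ref{hyperSec} for the hypercube and in Section~\ref{gridSec} for grids, and the matching upper bound is proved in Section~\ref{upperSec}. We close with some open problems in Section~\ref{concl}.

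\section{Preliminaries}
\label{prelim}

In Sections~\ref{prelim} to~\ref{hyperSec}, we work in $Q_d$ with $r$ fixed, and $L$ is an integer tending to infinity such that $L\leq d\leq L^{O(1)}$. Distances and diameters are measured in the Hamming metric. We write $f\lesssim g$ if $f\leq g\cdot(\log d)^{O(1)}$. In addition to \eqref{Wdef}, we set
\[W_0:=6,\qquad c_i:=2^{-i}\qquad\text{and}\qquad \nu_i:=\left\lfloor W_iL^{-c_i}\right\rfloor.\]
Note that $W_0<\nu_1<W_1<\nu_2<W_2<\cdots$.

\begin{defn}
Suppose that some edges are declared to be \emph{known} and that $A$ is a set of edges, called \emph{seeds}. A \emph{cluster} for the $r$-bond process is a connected set of vertices which can be ordered so that each vertex meets at least $r$ edges that are known, are seeds, or join it to an earlier vertex. The \emph{threshold} of a vertex is $r$ minus the number of known edges which meet it. A cluster \emph{over} $Z\subseteq V(Q_d)$ is a cluster, disjoint from $Z$, for which the known edges are those meeting $Z$.
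\end{defn}

If $A$ percolates, then $V(Q_d)$ is a cluster over $\emptyset$. The following observation goes back to Aizenman and Lebowitz~\cite{AL}.

\begin{lem}
\label{ALlem}
A cluster of diameter $\mu\geq1$ properly contains a cluster of diameter at least $\mu/2-1$. For every integer $1\leq\nu\leq\mu$, it contains a cluster with diameter in $[\nu,2\nu]$.
\end{lem}

\begin{proof}
If we delete the last vertex, then each remaining component is a cluster containing a neighbour of that vertex. This gives the first statement. For the second, apply the first to a minimal cluster of diameter at least $\nu$ inside the given one.
\end{proof}

We will bound diameters with the help of the next lemma.

\begin{lem}
\label{roots}
Consider a list of distinct vertices of $Q_d$, of which $s$ are called roots, such that every non-root has a neighbour earlier in the list. Let $Y\subseteq\{0,1\}^d$ be the set of non-roots with exactly one earlier neighbour. Then there is a set $J\subseteq[d]$ with $|J|\leq3s+\dim\vspan(Y)$ such that every non-root agrees with some earlier root in all coordinates outside $J$.
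\end{lem}

\begin{proof}
We go through the list, starting with $J=\emptyset$, and call two vertices \emph{equivalent} if they agree outside the current set $J$. Let $y$ be a non-root. If $y$ is equivalent to an earlier neighbour, then we do nothing. Otherwise, if $y$ has two earlier neighbours, then we add to $J$ the directions of the edges to two of them. These neighbours were inequivalent and are now equivalent, so the number of classes containing a root has decreased. Hence this happens fewer than $s$ times.

In the remaining case, $y\in Y$. Let $b$ be a root equivalent to the earlier neighbour of $y$, and add to $J$ the direction $u$ of the edge to that neighbour. The vector $y-b$ is supported on the new set $J$ and is non-zero in coordinate $u$. The vectors arising in this way are therefore linearly independent, and so there are at most $s+\dim\vspan(Y)$ of them.
\end{proof}

We also need two standard algebraic facts. For versions of the first, see~\cite{KS,GGHNY}.

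\begin{lem}
\label{hilbert}
If $Y\subseteq\{0,1\}^d$ and $|Y|\geq2^q$ for an integer $q\geq0$, then the real polynomials of degree at most $k$ span a space of functions on $Y$ of dimension at least $\binom qk$.
\end{lem}

\begin{proof}
Choose a basis of monomials for $\R^Y$ greedily, in a monomial order which refines the order by degree. These monomials are multilinear and their supports form a down-set of size $|Y|$. If fewer than $\binom qk$ of them have degree $k$ then, by the Kruskal--Katona Theorem, at most $\binom q{k'}$ have degree $k'$ for each $k'>k$. So, in any case, at least $\binom qk$ have degree at most $k$.
\end{proof}

\begin{lem}
\label{perturb}
Let $M(t)$ be a matrix over $\R[t]$ whose rank is maximised at $t=0$. Then every vector in the kernel of $M(0)$ is the constant term of a formal power series $g(t)$ such that $M(t)g(t)=0$.
\end{lem}

\begin{proof}
Take a largest non-singular submatrix of $M(0)$. The corresponding submatrix of $M(t)$ is invertible over $\R[[t]]$, so we can satisfy the equations in its rows by adjusting only the variables in its columns. The other equations follow from these, by the maximality of the rank.
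\end{proof}

Let us now outline the proof of the lower bound. Given a cluster of large diameter, we reveal a set $B$ of its seeds and record them in a binary string of length $H$. In a first moment calculation, each seed contributes $2^{-L}$ and each bit contributes $2$, so our aim is to make $L|B|-H$ about as large as $W_r$. We do this by maintaining an inequality of the form $H+\Phi\leq(1+o(1))L|B|$, where $\Phi$ is a weighted sum of dimensions of spaces of polynomials. As in~\cite{MN,HHQ}, a seed imposes essentially one linear condition and the spread of the infection imposes none, so that each seed adds at most about $L$ to $\Phi$. The new feature is that, if a seed or a group of seeds could have been placed in $2^h$ different positions, then $\Phi$ increases by $h$ less. This pays for recording the position.

\section{Generic Linear Forms}
\label{forms}

The use of generic linear forms in weak saturation is due to Kalai~\cite{Kalai}. The arrangement below is obtained by cutting the face ring of the cross-polytope with generic forms, in the manner of Stanley~\cite{Stanley}, but we need no results from that theory.

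Set $D:=\lceil\log^2d\rceil$ and $\eps:=1/\log d$. Let $F_m$ be the space of homogeneous polynomials (\emph{forms}) of degree $m$ on $\R^{d+D}$, so that $\dim F_m\leq(2d)^m$. The product of two spaces is the span of the products of their elements. Fix linear forms
\[x_{u,0},\,x_{u,1}\quad(u\in[d]),\qquad w_1,\dots,w_{D-1},\qquad \ell_1,\ell_2,\dots\]
which are \emph{generic}, meaning that all of their coefficients are algebraically independent over $\mathbb{Q}$. Consequently, if a matrix depends polynomially on some of these forms and is otherwise defined over the field generated by the rest, then no other choice of the former gives it a larger rank. Let $U_j:=\vspan\{\ell_1,\dots,\ell_j\}$ and let $P$ be the space of forms of degree $D^2$ in $w_1,\dots,w_{D-1}$.

\begin{defn}
For a vertex $y\in\{0,1\}^d$, let $E_y$ be the $D$-dimensional subspace on which $x_{u,y_u}=0$ for all $u\in[d]$. For an edge $e=yy'$, let $E_e:=E_y\cap E_{y'}$. A form \emph{vanishes at} a vertex or edge if it is identically zero on the corresponding subspace. Given a set $X$ of vertices and edges, let $I_m(X)$ be the space of forms of degree $m$ which vanish at every element of $X$. For a subspace $V$ of $F_m$, define $\rk(V;X):=\dim V-\dim(V\cap I_m(X))$.
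\end{defn}

Note that $\rk(V;X)$ is increasing in $V$ and in $X$, and is subadditive in $X$. The edge at $y$ in direction $u$ corresponds to the hyperplane $x_{u,1-y_u}=0$ of $E_y$. Any $D$ of these $d$ forms and $w_1,\dots,w_{D-1}$ are coordinates on $E_y$. In particular,
\begin{equation}
\label{divide}
\parbox{0.82\textwidth}{if $f$ vanishes at the edges at $y$ in distinct directions $u_1,\dots,u_m$, then the restriction of $f$ to $E_y$ is divisible by $\prod_{a=1}^m x_{u_a,1-y_{u_a}}$.}
\end{equation}
So, if $y$ has $m$ neighbours in $X$, then $\rk(I_m(X);\{y\})\leq1$, and if it has more, then this rank is zero. For a set $Y$ of vertices, let $R(Y)$ be the direct sum of the polynomial rings of the spaces $E_y$ for $y\in Y$. We regard forms as elements of $R(Y)$ by restriction. The \emph{support} of an element of $R(Y)$ is the set of $y\in Y$ at which it does not vanish.

\begin{lem}
\label{size}
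Let $\xi_1,\dots,\xi_{D-1}$ be linear forms which, together with the forms $x_{u,a}$, are generic. For each vertex $y$, let $o_y$ be a non-zero point of $E_y$ at which they all vanish. Let $Y$ be a non-empty set of vertices.
\begin{enumerate}[label=(\alph*)]
\item If $Y$ is affinely independent, then the points $o_y$ for $y\in Y$ are linearly independent.
\item Let $j,\Lambda\geq1$ and $b\geq0$. If, for every $k$, the space $F_{b+k}$ restricts to a space of dimension at most $2^\Lambda\binom{k+j}{k}$ on $\{o_y:y\in Y\}$, then $\log|Y|\leq j+O(\Lambda\sqrt j)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Cramer's Rule, we may take $o_y$ to depend polynomially on the forms. Let $t_0,\dots,t_{d+D-1}$ be coordinates and specialise to $x_{u,a}=t_u-at_0$ and $\xi_a=t_{d+a}$. Then $o_y$ becomes $\pm(1,y,0,\dots,0)$, and specialising cannot increase a rank. This proves~(a).

By Lemma~\ref{hilbert}, it also shows that $\binom qk\leq2^\Lambda\binom{k+j}k$ in (b), where $q:=\lfloor\log|Y|\rfloor$. Take $k:=\lceil\Lambda\sqrt j\rceil$. If $q>k+j$, then $(q/(k+j))^k\leq2^\Lambda$. Hence $q\leq(k+j)2^{1/\sqrt j}$, which gives (b).
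\end{proof}

The next lemma is the link between dimensions and numbers of positions. It can be viewed as a finite version of Bertini's Theorem. The coefficient of $j$ in its conclusion is what makes our final bound sharp.

\begin{lem}
\label{boundary}
Let $1\leq m\leq r$, $j\geq1$ and $f\in U_jF_{m-1}$. The number of vertices $y$ such that $f$ vanishes at $m$ neighbours of $y$, but not at $y$, is at most $2^{j+\sqrt j(\log d)^{O(1)}}$.
\end{lem}

\begin{proof}
At the cost of a factor of $(2d)^m$, we may fix the $m$ directions and the coordinates of $y$ in these directions. Let $Y\neq\emptyset$ be the resulting set of vertices and let $R:=R(Y)$, with homogeneous parts $R_0,R_1,\dots$. By \eqref{divide}, we have $f=z_1\cdots z_m\gamma$ in $R$, where $\gamma\in R_0=\R^Y$ has no zero entry and $z_1,\dots,z_m$ are distinct forms $x_{u,a}$. Crucially, none of $z_1,\dots,z_m$ occurs in the definition of $E_y$ for any $y\in Y$.

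Let $G_m$ be the image of $U_jF_{m-1}$ in $R$ and, for $a=m,\dots,1$, define
\[G_{a-1}:=\{g\in R_{a-1}:z_ag\in G_a\}.\]
Then $\gamma\in G_0$, each $G_a$ has dimension at most $(2d)^m$, and $G_a$ does not depend on $z_1,\dots,z_a$. We claim that, for almost every choice of linear forms $\xi_1,\dots,\xi_{D-2}$,
\begin{equation}
\label{lift}
F_DG_{a-1}\subseteq F_{D-1}G_a+(\xi_1,\dots,\xi_{D-2})R\qquad\text{for }1\leq a\leq m.
\end{equation}

It is enough to treat a single $g\in G_{a-1}$. Write $z:=z_a$ and choose linear forms $\eta_1,\dots,\eta_{D-1}$ which, together with $z$, are coordinates on $E_y$ for every $y\in Y$. This identifies $R$ with $\R^Y\otimes\R[z,\eta_1,\dots,\eta_{D-1}]$. Let $\Gamma\subseteq\R^Y$ be the span of all coefficients of elements of $G_a$, and let $\Gamma'$ consist of the elements of $R_{a-1}$ with all coefficients in $\Gamma$. Then
\[\dim\Gamma'\leq D^{2m}(2d)^m<2^{D-2}.\]
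Let $\eta$ lie in the span of $\eta_1,\dots,\eta_{D-1}$. Since $z$ is generic, multiplication by $z-t\eta$, as a map from $R_{a-1}$ to $R_a/G_a$, has its largest rank at $t=0$. By Lemma~\ref{perturb}, there are $g_0=g,g_1,g_2,\ldots\in R_{a-1}$ such that $zg_0\in G_a$ and $zg_k-\eta g_{k-1}\in G_a$ for all $k\geq1$. It follows by induction that every $g_k$ lies in $\Gamma'$ and that
\[\eta^Dg\in z^Dg_D+F_{D-1}G_a\subseteq z^D\Gamma'+F_{D-1}G_a.\]
The powers $\eta^D$ span the forms of degree $D$ in $\eta_1,\dots,\eta_{D-1}$, a space of dimension $\binom{2D-2}{D}\geq2^{D-2}$. Therefore, some non-zero form $\psi$ in this space satisfies $\psi g\in F_{D-1}G_a$. For almost every basis $\eta,\xi_1,\dots,\xi_{D-2}$ of the span of $\eta_1,\dots,\eta_{D-1}$, the coefficient of $\eta^D$ in $\psi$ is non-zero, and so
\[\eta^Dg\in F_{D-1}G_a+(\xi_1,\dots,\xi_{D-2})R.\]
Thus, this holds for almost every tuple $(\eta,\xi_1,\dots,\xi_{D-2})$ of linear forms. By Fubini's Theorem, for almost every $\xi_1,\dots,\xi_{D-2}$ it holds for almost every $\eta\in F_1$. The $D$th powers of such forms $\eta$ span $F_D$, which proves \eqref{lift}.

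Now choose $\xi_1,\dots,\xi_{D-1}$ so that both \eqref{lift} and Lemma~\ref{size} apply, and regard elements of $R$ as functions on $\{o_y:y\in Y\}$. Let $b:=D+m-1$. Applying \eqref{lift} $m$ times gives $\gamma F_{b+1}\subseteq F_DG_m=U_jF_b$, and hence $\gamma^kF_{b+k}\subseteq U_j^kF_b$ for every $k$. Since $\gamma$ is invertible, $F_{b+k}$ has dimension at most $(2d)^b\binom{k+j}k$ on these points. The result follows from Lemma~\ref{size}(b).
\end{proof}

Our second estimate says that, on large sets, multiplication by generic forms is almost injective.

\begin{lem}
\label{expand}
Let $X$ and $Y$ be sets of vertices, let $0\leq m\leq r$ and let $G$ be the image of $I_m(X)$ in $R(Y)$. Let $(M,\kappa,\sigma)$ be either $(U_j,j,j)$ or $(P,D-1,\dim P)$. There is a constant $C_0=C_0(r)$ such that, if every non-zero element of $G$ has support of size greater than $2^{\kappa(\log d)^{C_0}}$, then $\dim(MG)\geq(1-\eps)\sigma\dim G$.
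\end{lem}

\begin{proof}
In both cases, $M$ is obtained by substituting $\kappa$ generic linear forms into the $\sigma$-dimensional space $\mathcal M$ of all forms of degree $b$ in $\kappa$ variables, where $b\in\{1,D^2\}$. Given a $\kappa$-tuple $T$ of linear forms and a subspace $G'$ of $G$, let $\mathcal R_T(G')$ be the space of \emph{relations}, that is, of those $\rho\in\mathcal M\otimes G'$ with $\rho(T)=0$ in $R(Y)$. Let $\delta(G')$ be the minimum of $\dim\mathcal R_T(G')$, which is attained for almost every $T$. Since $I_m(X)$ depends only on the forms $x_{u,a}$, it suffices to show that $\delta(G)\leq\eps\sigma\dim G$. Suppose not, and replace $G$ by a minimal subspace for which this inequality fails.

Suppose that $T$ attains $\delta(G)$, and let $G_T\subseteq G$ be the span of the values $\rho(a)$ for $\rho\in\mathcal R_T(G)$ and $a\in\R^\kappa$. We claim that
\begin{equation}
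\label{absorb}
F_bG_T\subseteq\vspan(T)F_{b-1}G.
\end{equation}
Indeed, given $\rho$, $a$ and a linear form $\eta$, Lemma~\ref{perturb} provides a power series $\rho_t$ with coefficients in $\mathcal M\otimes G$ such that $\rho_0=\rho$ and $\rho_t(T+t\eta a)=0$. Modulo the right side of \eqref{absorb}, this equation reads $t^b\eta^b\rho_t(a)=0$. So $\eta^b\rho(a)$ lies in the right side of \eqref{absorb}, and the claim follows.

Let $G'$ be a proper subspace of $G$ and let $T$ attain both $\delta(G)$ and $\delta(G')$. By minimality, $\mathcal R_T(G)/\mathcal R_T(G')$ has dimension greater than $\eps\sigma\dim(G/G')$. This quotient embeds in $\mathcal M\otimes\left((G'+G_T)/G'\right)$, and so
\[\dim\left(G/(G'+G_T)\right)\leq(1-\eps)\dim(G/G').\]
Iterating, we see that $G$ is the sum of $s=O(\log^2d)$ spaces of the form $G_T$. Let $U$ be the span of these $s$ tuples. By \eqref{absorb}, we have $F_bG\subseteq UF_{b-1}G$, and hence $F_{b-1+k}G\subseteq U^kF_{b-1}G$ for every $k$. Take a non-zero $g\in G$ with support $Y'$. Then
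\[\rk(F_{b-1+k};Y')=\dim(F_{b-1+k}\,g)\leq(2d)^{b+m}\binom{k+s\kappa}{k}.\]
By Lemma~\ref{size}(b), we have $\log|Y'|\lesssim\kappa$. This is a contradiction if $C_0$ is large enough.
\end{proof}

\section{A Potential Function}
\label{potential}

We summarise what has been revealed by a chain of sets. Roughly speaking, $X_l$ is a region in which the infection is so extensive that it spreads as though $r$ were reduced by $l$. Nested sets which are closed under different thresholds also play a central role in~\cite{CY}.

\begin{defn}
Let $1\leq i\leq r$. A \emph{state of height $i$ over $Z$} consists of a set $B$ of edges and sets of vertices $X_0\supseteq X_1\supseteq\dots\supseteq X_i=Z$. Its \emph{known} edges are those which belong to $B$ or meet $X_0$. Define
\[\phi_0:=\frac{L}{\dim P}\rk\left(P\,I_{r-1}(X_1);X_0\cup B\right)\qquad\text{and}\qquad\phi_l:=\sum_{j=1}^{W_l}\rk\left(U_jI_{r-l-1}(X_{l+1});X_l\right)\]
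for $1\leq l\leq i-1$. The \emph{potential} of the state is $\Phi:=\sum_{l=0}^{i-1}(1-\eps)^l\phi_l$.
\end{defn}

Note that $\Phi=0$ if $B=\emptyset$ and $X_0=Z$.

\begin{defn}
For $1\leq l\leq i-1$, let $N_l$ be the set of vertices outside $X_0$ with at least $r-l$ neighbours in $X_l$. The \emph{level} $h_l(y)$ of $y\in N_l$ is the largest $j\in\{0,\dots,W_l\}$ such that every form in $U_jI_{r-l-1}(X_{l+1})\cap I_{r-l}(X_l)$ vanishes at $y$. We say that $y$ is \emph{$l$-free} if $h_l(y)=W_l$.
\end{defn}

By \eqref{divide}, a vertex of $N_l$ with more than $r-l$ neighbours in $X_l$ is $l$-free, and
\begin{equation}
\label{price}
\text{adding $y\in N_l$ to $X_l$ increases $\phi_l$ by $W_l-h_l(y)$.}
\end{equation}
For $h<W_l$, a typical form in $U_{h+1}I_{r-l-1}(X_{l+1})\cap I_{r-l}(X_l)$ vanishes at no vertex of level $h$. Therefore, by Lemma~\ref{boundary},
\begin{equation}
\label{count}
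\left|\{y\in N_l:h_l(y)=h\}\right|\leq2^{h+o(W_l)}\qquad\text{for }0\leq h<W_l.
\end{equation}

\begin{lem}
\label{moves}
Every state of height $i$ has the following properties.
\begin{enumerate}[label=(M\arabic*),leftmargin=36pt]
\item\label{Medge} Adding an edge to $B$ increases $\Phi$ by at most $(1+o(1))L$.
\item\label{Mreal} Adding to $X_0$ a vertex which meets at least $r$ known edges does not change $\Phi$.
\item\label{Mfree} Adding an $l$-free vertex to each of $X_0,\dots,X_l$ does not increase $\Phi$.
\item\label{Mup} If $0\leq l\leq i-2$ and $|X_l\setminus X_{l+1}|>2^{W_l(\log d)^{C_0+3}}$, then some non-empty subset of $X_l\setminus X_{l+1}$ can be added to $X_{l+1}$ without increasing $\Phi$.
\item\label{Mmerge} Let $l<i$ and let $(B';X_0',\dots,X_l')$ be a state of height $l$ over $X_l$ with potential $\Phi'$. Replacing $B$ by $B\cup B'$, and $X_a$ by $X_a\cup X_a'$ for all $a<l$, increases $\Phi$ by at most $\Phi'$.
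\end{enumerate}
\end{lem}

\begin{proof}
The forms of degree $D^2+r-1$ on the $(D-1)$-dimensional space $E_e$ make up a space of dimension $(1+O(1/D))\dim P$. This gives \ref{Medge}. For \ref{Mreal}, let $y$ be the vertex in question and extend $w_1,\dots,w_{D-1}$ by a form $t$ to coordinates on $E_y$. Every element of $PF_{r-1}$ has degree at most $r-1$ in $t$, whereas each of the factors in \eqref{divide} has degree one in $t$. So an element of $PF_{r-1}$ which vanishes at $r$ edges at $y$ must vanish at $y$.

In \ref{Mfree}, the term $\phi_l$ is unchanged by \eqref{price}. For $a<l$, the spaces in the definition of $\phi_a$ are replaced by subspaces which vanish at the new vertex, so $\phi_a$ does not increase. Property \ref{Mmerge} follows from the monotonicity and subadditivity of $\rk$.

For \ref{Mup}, start with $Y:=X_l\setminus X_{l+1}$ and let $G$ be the image of $I_{r-l-1}(X_{l+1})$ in $R(Y)$. As long as some non-zero element of $G$ has support of size at most $2^{W_l(\log d)^{C_0+2}}$, delete this support from $Y$ and update $G$. Each deletion reduces $\dim G$, so there are at most $(2d)^r$ deletions and the final set $Y$ is non-empty. Now add $Y$ to $X_{l+1}$. Each rank in $\phi_{l+1}$ increases by at most $\dim G$, and so $\phi_{l+1}$ increases by at most $W_{l+1}\dim G$. Each space $MI_{r-l-1}(X_{l+1})$ in the definition of $\phi_l$ is replaced by a subspace which vanishes on $Y$, so its rank decreases by at least $\dim(MG)$. By Lemma~\ref{expand} and \eqref{Wdef}, the term $\phi_l$ decreases by at least $(1-\eps)W_{l+1}\dim G$. Hence $\Phi$ does not increase.
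\end{proof}

Finally, we describe a situation in which the potential can be made to decrease.

\begin{defn}
Consider a state of height $i$ over $Z$. Let $(\beta_a)$ be a basis of $P$ if $i=1$, and let it be $(\ell_1,\dots,\ell_{W_{i-1}})$ otherwise. A vertex $y\in X_{i-1}\setminus Z$ with exactly $r-i$ neighbours in $Z$ is \emph{ripe} if, whenever $g_a\in I_{r-i}(Z)$ for all $a$ and $\sum_a\beta_ag_a$ vanishes on $X_{i-1}$, every $g_a$ vanishes at $y$.
\end{defn}

\begin{lem}
\label{ripe}
Consider a state of height $i$ over $Z$.
\begin{enumerate}[label=(\alph*)]
\item If $y$ is ripe and some form in $I_{r-i}(Z)$ does not vanish at $y$, then adding $y$ to $Z$ decreases $\phi_{i-1}$ by $W_i$. In particular, $\Phi\geq(1-o(1))W_i$.
\item If $i=1$, then every vertex of $X_0\setminus Z$ with exactly $r-1$ neighbours in $Z$ is ripe.
\item Let $i\geq2$ and let $Y\subseteq X_{i-1}\setminus Z$ be an affinely independent set of vertices, each with exactly $r-i$ neighbours in $Z$. If $|Y|>2\phi_{i-1}/W_{i-1}$, then $Y$ contains a ripe vertex.
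\end{enumerate}
\end{lem}

\begin{proof}
Write $I:=I_{r-i}(Z)$. In (a), the space $I':=I_{r-i}(Z\cup\{y\})$ has codimension one in $I$. Each rank in $\phi_{i-1}$ is the rank of a map which sends $(g_a)\in I^{\oplus j}$ to a restriction of $\sum_{a\leq j}\beta_ag_a$, where $j=\dim P$ if $i=1$. Since $y$ is ripe, the kernel of this map lies in $(I')^{\oplus j}$. So replacing $I$ by $I'$ decreases the rank by exactly $j$, and (a) follows from \eqref{Wdef}.

In (b), the restrictions of the forms $g_a$ to $E_y$ are scalar multiples of a single non-zero form, by \eqref{divide}, and the forms $\beta_a$ are linearly independent on $E_y$. So, if $\sum_a\beta_ag_a$ vanishes at $y$, then so does every $g_a$.

For (c), let $W:=W_{i-1}$ and $\rho_j:=\rk(U_jI;X_{i-1})$. By genericity, any $j$ of the forms $\ell_a$ would give the same rank as the first $j$. By submodularity, $\rho_j$ is therefore concave in $j$, and so $\rho_W\leq2\phi_{i-1}/W<|Y|$. Define the points $o_y$ as in Lemma~\ref{size}, using $w_1,\dots,w_{D-1}$. Then the map
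\[\Psi:I^{\oplus W}\to\R^Y,\qquad(g_a)\mapsto\Big(\sum_a\ell_a(o_y)g_a(o_y)\Big)_{y\in Y}\]
is not surjective. Choose $y\in Y$ such that the unit vector $\mathbf e_y$ is not in its image. By Lemma~\ref{size}(a), there is a linear form $\eta$ which equals $1$ at $o_y$ and $0$ at $o_{y'}$ for all other $y'\in Y$. Let $(g_a)$ be in the kernel of $\Psi$, fix $a$, and replace $\ell_a$ by $\ell_a+t\eta$. The rank of $\Psi$ is largest at $t=0$, so we may apply Lemma~\ref{perturb}. The coefficient of $t$ in the resulting equation shows that $g_a(o_y)\mathbf e_y$ is in the image of $\Psi$. Hence $g_a(o_y)=0$. Since the factors in \eqref{divide} are non-zero at $o_y$, the form $g_a$ vanishes at $y$. Thus, $y$ is ripe.
\end{proof}

\section{The Hypercube Case}
\label{hyperSec}

In this section, we prove the following local estimate, which implies all of our lower bounds on critical probabilities.

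\begin{thm}
\label{local}
Fix $r\geq2$ and $\delta>0$, and suppose that $L\leq d\leq L^{O(1)}$. Let $A$ be a random set of edges of $Q_d$ such that $\mathbb P(B\subseteq A)\leq2^{-(1+\delta)L|B|}$ for every set $B$ of edges. Then the probability that a given vertex lies in a cluster over $\emptyset$ with diameter in $[\nu_r,2\nu_r]$ is at most $2^{-(1-o(1))W_r}$.
\end{thm}

By a \emph{code} we mean a prefix-free set of binary strings together with a map which assigns a state to each of them. We state the main lemma, derive our results from it, and then give its proof.

\begin{lem}
\label{main}
Let $1\leq i\leq r$ and $1\leq\nu\lesssim\nu_i$. Let $Z$ and $\Omega$ be disjoint sets of vertices such that $\Omega$ lies in a ball of radius $2\nu$ and every vertex of $\Omega$ has at most $r-i$ neighbours in $Z$. There is a code, depending only on $d,r,i,L,\nu,Z$ and $\Omega$, with the following property. For every set $A$ of seeds and every cluster $C\subseteq\Omega$ over $Z$ of diameter at least $\nu$, some codeword, of length $H$ say, describes a state of height $i$ over $Z$ with $\emptyset\neq B\subseteq A$ and $X_0\subseteq Z\cup\Omega$ such that
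\begin{enumerate}[label=(S\arabic*),leftmargin=36pt]
\item\label{Sbudget} $H+\Phi\leq(1+o(1))L|B|$,
\item\label{Sorder} $X_0\setminus Z$ can be ordered so that each vertex either meets an edge of $B$ or has at least $r-i+1$ neighbours which are earlier or lie in $Z$, and
\item\label{Sgain} either $L|B|\gtrsim\nu L^{2c_i}$ or the state has a ripe vertex.
\end{enumerate}
The error terms are uniform in $\nu,Z,\Omega,A$ and $C$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{local}]
Apply Lemma~\ref{main} with $i=r$, $\nu=\nu_r$ and $Z=\emptyset$, taking $\Omega$ to be the ball of radius $2\nu_r$ around the given vertex. Since $I_0(\emptyset)=\R$, property \ref{Sgain} and Lemma~\ref{ripe}(a) show that either $L|B|\gtrsim W_rL^{c_r}$ or $\Phi\geq(1-o(1))W_r$. In both cases, \ref{Sbudget} gives
\[(1+\delta)L|B|\geq H+\Phi+\delta L|B|/2\geq H+(1-o(1))W_r.\]
Thus, if the event in question occurs, then $B\subseteq A$ for some codeword which satisfies this inequality. For each such codeword, this has probability at most $2^{-H-(1-o(1))W_r}$. By Kraft's Inequality, the sum of $2^{-H}$ over a prefix-free set is at most one. The result follows.
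\end{proof}

\begin{proof}[Proof of the lower bound on $\pb$ in Theorem~\ref{hyper}, and of Corollary~\ref{site}]
Fix $\delta>0$ and let $L:=\lceil2(1+\delta)(d/2)^{1/2^{r-1}}\rceil$, so that $W_r\geq(1+\delta)d$ and $\nu_r\leq d$. If $A$ percolates then, by Lemma~\ref{ALlem}, there is a cluster over $\emptyset$ with diameter in $[\nu_r,2\nu_r]$. For any $A$ as in Theorem~\ref{local}, this has probability at most $2^{d-(1-o(1))W_r}=o(1)$. In particular, $\pb(Q_d,r)\geq2^{-(1+\delta)L}$.

For the $r$-neighbour process with density $p$, let $A$ consist of the edges in directions $1,\dots,r$ at the initially infected vertices. If these vertices percolate, then so does $A$. Assigning each edge of $B$ to one of its endpoints, we see that $\mathbb P(B\subseteq A)\leq(2p^{1/r})^{|B|}$. Hence $p_c(Q_d,r)\geq2^{-r(1+\delta)L-r}$. As $\delta$ was arbitrary, both bounds follow.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{main}]
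We use induction on the scale $\nu$. Each application of the inductive hypothesis replaces $r$ by an integer which is at most $r$, replaces $L$ by $L$ or $\lfloor L/\log L\rfloor$, and decreases $\log\nu/\log L$ by at least $2^{-r}-o(1)$. So the induction has bounded depth, and the error terms remain uniform. Note that a vertex within distance $t\geq1$ of a given vertex can be named using $O(t\log d)$ bits.

\begin{case}
$\nu\leq L^{2/3}$.
\end{case}

Let $B$ be the set of seeds which meet $C$ but not $Z$; it is non-empty because the first vertex of $C$ meets such a seed. Let $X_1=\dots=X_i=Z$, and obtain $X_0$ from $Z$ by applying \ref{Mreal} to vertices of $\Omega$ for as long as possible. Then $C\subseteq X_0$ and \ref{Sorder} holds. The codeword lists the edges of $B$, using $O(\nu\log d)=o(L)$ bits for each, and so \ref{Sbudget} follows from \ref{Medge}.

If some vertex of $C$ has $r-1$ neighbours in $Z$, then $i=1$ and this vertex is ripe by Lemma~\ref{ripe}(b). Otherwise, each vertex of $C$ meets $B$ or has two earlier neighbours in $C$. By Lemma~\ref{roots}, deleting at most $6|B|$ coordinates maps the connected set $C$ to a set of at most $2|B|$ points. Hence $\nu\leq8|B|$, and \ref{Sgain} holds.

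\begin{case}
$\nu>L^{2/3}$.
\end{case}

In this case, $i\geq2$. Let $\nu':=\lceil\nu L^{-c_i}\rceil$. We start from the state with $B=\emptyset$ and $X_0=Z$ and enlarge it in a sequence of steps. After each step, we \emph{tidy} the state: we apply \ref{Mreal} and \ref{Mfree} to vertices of $\Omega$, and apply \ref{Mup}, according to some fixed rule, until none of them applies. Tidying does not increase $\Phi$ and requires no knowledge of $A$ or $C$. We stop as soon as $L|B|\geq\nu L^{2c_i}$, so $|B|\leq d^{O(1)}$ at the start of each step.

Consider the state at the start of a step. For $1\leq l\leq i-1$, we now write $N_l$ for $N_l\cap\Omega$, and we let $\Sigma_l$ be the set of vertices of $\Omega\setminus X_0$ which meet an edge of $B$ or have a neighbour in $X_0\setminus X_l$. Let $X^*$ consist of $X_0\setminus Z$ and the endpoints of the edges of $B$. Since the state is tidy, we have the following.
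\begin{enumerate}[label=(T\arabic*),leftmargin=36pt]
\item\label{Tthr} Every vertex of $\Omega\setminus X_0$ has threshold at least one. If its threshold is $l\leq i-1$, then it lies in $\Sigma_l\cup N_l$.
\item\label{TN} No vertex of $N_l$ is $l$-free. Hence every vertex of $\Omega\setminus X_0$ has at most $r-l$ neighbours in $X_l$ and, by \eqref{count}, a vertex of $N_l$ can be named using $2W_l$ bits.
\item\label{TS} By \ref{Mup}, a vertex of $\Sigma_l$ can be named using $W_{l-1}(\log d)^{O(1)}$ bits.
\item\label{Tadj} Every vertex of $\Sigma_l\cup N_l$ lies in $X^*$ or has a neighbour in $X^*$. (For $N_l$, this is because $r-l>r-i$.)
\end{enumerate}

Define the \emph{limit} of a vertex $v\in\Omega\setminus X_0$ to be the smallest of the following numbers: $\nu'$, each $W_{l-1}$ such that $v\in\Sigma_l$, and each $\nu_l$ such that $v\in N_l$. Consider the subsets of $C\setminus X_0$ which are clusters with respect to the known edges of the current state. These include all components of $C\setminus X_0$. Call such a cluster \emph{large} if its diameter is at least the limit of one of its vertices. If there is no large cluster, then we stop. Note that $C$ itself is large at the beginning.

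Otherwise, let $K$ be a minimal large cluster, let $\mu$ be its diameter and let $v\in K$ have the smallest limit. We will use $K$ to perform a step which adds to $B$ a non-empty set $B'$ of seeds that are not yet known. The step will have a \emph{reach} $\mu^*\geq1$ such that
\begin{enumerate}[label=(R\arabic*),leftmargin=36pt]
\item\label{Rbudget} the number of bits describing the step plus the change in $\Phi$ is at most $(1+o(1))L|B'|$,
\item\label{Rgain} $L|B'|\gtrsim\mu^*L^{2c_i}$, and
\item\label{Rnear} the endpoints of the edges of $B'$ lie within distance $O(\mu^*)$ of each other and, unless $\mu^*\geq\nu'$, of a vertex which was in $X^*$ before the step.
\end{enumerate}
There are two types of step. Recording the type and a bounded number of integer parameters takes $O(\log d)=o(L)$ bits, which we ignore from now on.

\medskip\noindent\emph{Type I: the limit of $v$ is $\nu_l$, where $v\in N_l$, and $\mu<\min\{W_l,\nu'\}$.}

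\smallskip
Since $W_{l-1}<\nu_l$, the cluster $K$ avoids $\Sigma_l$, and so it is a cluster over $X_l$. By Lemma~\ref{ALlem}, it contains a cluster $C'$ with diameter in $[\nu_l,2\nu_l]$. Choose $v'\in C'$ and let $\Omega'$ be the set of vertices of $\Omega\setminus X_0$ within distance $2\nu_l$ of $v'$. By \ref{TN}, and since $\nu_l<\nu'$, we may apply the inductive hypothesis to $C'$ with $(l,\nu_l,X_l,\Omega')$ in place of $(i,\nu,Z,\Omega)$, using only those seeds which meet $C'$ and are not known. We obtain a state of height $l$ over $X_l$ with edge set $B'$ and potential $\Phi'$, and a codeword of length $H'$, such that $H'+\Phi'\leq(1+o(1))L|B'|$. We merge this state into the current one as in \ref{Mmerge}. The result is determined by $v'$ and the codeword, so it remains to pay for naming $v'$.

Suppose first that the new state has no ripe vertex. Then $L|B'|\gtrsim\nu_lL^{2c_l}\gtrsim W_lL^{c_l}$. We name $v$ and then $v'$, using $O(W_l\log d)=o(L|B'|)$ bits. Set $\mu^*:=\mu$. Since $\mu<W_l$ and $c_l\geq2c_i$, we have \ref{Rbudget} and \ref{Rgain}, and \ref{Rnear} follows from \ref{Tadj}.

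Now suppose that the new state has a ripe vertex $y$. Then $y\in\Omega'$, and so $y$ belonged to $N_l$ before the merge, with level $h<W_l$, say. In particular, some form in $I_{r-l}(X_l)$ does not vanish at $y$. By Lemma~\ref{ripe}(a), we have $\Phi'\geq(1-o(1))W_l$, and hence $L|B'|\geq W_l/2$. By \eqref{count}, we can name $y$ and then $v'$ using
\[h+o(W_l)+O(\nu_l\log d)=h+o(W_l)\]
bits. To recover these bits, we finish the step by adding $y$ to $X_l$. The merge has not changed $X_l$ or $X_{l+1}$, so this increases $\phi_l$ by $W_l-h$, as in \eqref{price}. Enlarging $X_{l-1}$ preserves ripeness, so it also decreases $\phi_{l-1}$ by $W_l$, by Lemma~\ref{ripe}(a). Therefore, $\Phi$ decreases by at least $(1-\eps)^lh=h-o(W_l)$, and \ref{Rbudget} holds. With $\mu^*:=\nu_l$, property \ref{Rgain} holds because $W_l\geq\nu_lL^{c_l}$, and \ref{Rnear} follows from \ref{Tadj} applied to $y$.

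\medskip\noindent\emph{Type II: all other cases.}

\smallskip
Set $\mu^*:=\mu$. Since $\mu\geq6$, Lemma~\ref{ALlem} provides a cluster $C'\subsetneq K$ of diameter $\mu'\geq\mu/3$. It is not large, so $\mu'<\nu'$. Let $l\leq i$ be maximal such that every vertex of $C'$ has threshold at least $l$. By \ref{Tthr}, we have $l\geq1$ and, if $l<i$, then $\mu'<\nu_l$. If $l=i$, then $\mu'<\nu'\lesssim W_iL^{-2c_i}$. So, in either case,
\begin{equation}
\label{room}
\mu'\lesssim\nu_l\qquad\text{and}\qquad\mu L^{2c_i}\lesssim W_l.
\end{equation}
Using only those seeds which meet $C'$ and are not known, $C'$ is a cluster over $\emptyset$ for the $l$-bond process. Choose $v'\in C'$, let $\Omega'$ be the ball of radius $\mu'$ around $v'$ and let $L':=\lfloor L/\log L\rfloor$. Replacing $L$ by $L'$ changes $W_l$ and $\nu_l$ only by polylogarithmic factors. We may therefore apply the inductive hypothesis to $C'$ with $(l,l,L',\mu',\emptyset,\Omega')$ in place of $(r,i,L,\nu,Z,\Omega)$. We keep only the edge set $B'$ of the resulting state, and the step consists of adding $B'$ to $B$.

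By \ref{Sbudget}, \ref{Sgain} and Lemma~\ref{ripe}(a), we have $L|B'|\gtrsim\min\{\mu L^{2c_l},W_l\}$. Together with \eqref{room}, this gives \ref{Rgain}. By \ref{Medge}, the potential increases by at most $(1+o(1))L|B'|$, and the codeword for $B'$ has length at most $2L'|B'|=o(L|B'|)$. Again, it remains to name $v'$. If $\mu\geq\nu'$, then we name it as a vertex of $\Omega$, using $O(\nu\log d)\lesssim\mu L^{c_i}$ bits. If $\mu<\nu'$ then, as the step is not of Type~I, there is an index $a$ such that either $v\in\Sigma_a$ and $\mu\geq W_{a-1}$, or $v\in N_a$ and $\mu\geq W_a$. By \ref{TN} and \ref{TS}, we can then name $v$ and $v'$ using $\mu(\log d)^{O(1)}$ bits. In both cases, the number of bits is $o(L|B'|)$ by \ref{Rgain}, and so \ref{Rbudget} holds. Property \ref{Rnear} follows from \ref{Tadj}.

\medskip
This completes the description of the steps. Each of them enlarges $B$, so the procedure terminates. The codeword consists of the descriptions of the steps, followed by a stop symbol. A reader who does not know $A$ or $C$ can reconstruct the states one after another, and so always knows where the current part of the description ends. Thus, we have defined a code. Summing \ref{Rbudget} over all steps gives \ref{Sbudget}.

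Consider a vertex which does not meet $B$ at the time when it is added to $X_0$. Within a step of Type~I, we add the edges first and then the vertices, in the order given by \ref{Sorder}. If the vertex is added by \ref{Mreal}, then it has at least $r$ neighbours in $X_0$. If it is added in a step of Type~I, then it has at least $r-l+1$, and if it is added by \ref{Mfree}, then it has at least $r-l$, where $l\leq i-1$. This proves \ref{Sorder}. Moreover, it has at least two neighbours in $X_0\setminus Z$ unless it is added to $X_{i-1}$ by \ref{Mfree} and has exactly $r-i$ neighbours in $Z$.

Finally, we prove \ref{Sgain}. We may assume that the procedure stopped because there was no large cluster, and that the final state has no ripe vertex. List the vertices of the final set $X^*$ in the order in which they joined it, and take the endpoints of the edges of $B$ as roots. Let $Y$ and $J$ be as in Lemma~\ref{roots}. By the previous paragraph, every vertex of $Y$ lies in $X_{i-1}$ and has exactly $r-i$ neighbours in $Z$. So Lemma~\ref{ripe}(c) and \ref{Sbudget} give
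\[\dim\vspan(Y)\leq2\phi_{i-1}/W_{i-1}\leq3|B|,\]
and hence $|J|\leq9|B|$. Let $\pi$ be the projection which deletes the coordinates in $J$.

We divide the steps into groups. A step of reach at least $\nu'$ begins a new group. For any other step, \ref{Rnear} and the choice of $J$ show that, after applying $\pi$, its roots lie within distance $O(\mu^*)$ of a root from an earlier step; we place it in the group of that step. If the reaches in a group have sum $\theta$, then $\theta\geq\nu'$ and the images of the roots of the group form a set of diameter $O(\theta)$.

Since there is no large cluster, every component of $C\setminus X_0$ has diameter less than $\nu'$. As $C$ is connected and has diameter at least $\nu'$, each of its vertices is within distance $\nu'$ of $X^*$. So each point of $\pi(C)$ is within distance $\nu'$ of the image of a root. Thus, the connected set $\pi(C)$ is covered by one set of diameter $O(\theta)$ for each group. By \ref{Rgain}, it follows that
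\[\nu\leq|J|+O\Big(\sum_{\text{steps}}\mu^*\Big)\lesssim L^{1-2c_i}|B|.\]
This proves \ref{Sgain} and completes the proof of the lemma.
\end{proof}

\section{General Grids}
\label{gridSec}

As Theorem~\ref{local} concerns only the neighbourhood of one vertex, it transfers directly to grids. This half of Theorem~\ref{grid} needs no upper bound on $n$.

\begin{proof}[Proof of the lower bound on $\pb$ in Theorem~\ref{grid}]
Fix $\delta>0$ and let
\[L:=\left\lceil2(1+\delta)\left(\frac{d\log n}2\right)^{1/2^{r-1}}\right\rceil\qquad\text{and}\qquad p:=2^{-(1+\delta)L}.\]
Then $W_r\geq(1+\delta)d\log n$ and $\nu_r\leq d\log n\leq d(n-1)$. Define clusters in $[n]^d$ just as in the hypercube, with diameters measured in the graph metric. If percolation occurs then, as in Lemma~\ref{ALlem}, some cluster has diameter in $[\nu_r,2\nu_r]$.

If such a cluster contains $v$ then, together with all edges meeting it, it lies in the subgrid of points which differ from $v$ by at most $2\nu_r+1$ in each coordinate. Writing coordinates in unary embeds this subgrid isometrically in a hypercube of dimension $d':=d(4\nu_r+2)$, and $L\leq d'\leq L^{O(1)}$. By Theorem~\ref{local}, the probability of percolation is at most $n^d2^{-(1-o(1))W_r}=o(1)$.
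\end{proof}

\section{The Upper Bound Construction}
\label{upperSec}

Let $p=2^{-L}$. For $k\geq r$, let $P_r(k)$ be the probability that the $r$-bond process percolates in $Q_k$. Suppose that all edges of a subcube of dimension at least $r$ are infected. Then every vertex of an adjacent parallel subcube meets an infected edge, and so this second subcube becomes infected provided that its own seeds percolate in it under the $(r-1)$-bond process. In particular, for $k\geq r\geq2$,
\begin{equation}
\label{rec}
P_r(k+1)\geq P_r(k)P_{r-1}(k).
\end{equation}

\begin{lem}
\label{upper}
For each fixed $r\geq1$ and $L\to\infty$, there is an integer $k_r=(1+o(1))W_r$ such that
\[P_r(k)\geq\tfrac14\min\left\{1,2^{k-k_r}\right\}\ \text{ for }r\leq k\leq k_r+L,\qquad\text{and}\qquad P_r(k_r+L)\geq1-\exp\left(-2^{L-r}\right).\]
\end{lem}

\begin{proof}
For $r=1$, one seed suffices, so $1-P_1(k)\leq\exp(-2^{k-L-1})$ and we can take $k_1:=L+1$. For $r\geq2$, define
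\[a:=k_{r-1}+L,\qquad b:=r2^rL+2a+\binom{k_{r-1}+1}{2}\qquad\text{and}\qquad k_r:=a+b.\]
Then $k_r=(1+o(1))W_r$. Since $P_r(r)\geq p^{r2^r}$, the inductive hypothesis and \eqref{rec} give $P_r(k)\geq2^{-b}$ for $r\leq k\leq a$, which is enough in this range. For $a\leq k\leq k_r+L$, partition $Q_k$ into $2^{k-a}$ parallel copies of $Q_a$. Percolation occurs if the $r$-bond process percolates in one of them and the $(r-1)$-bond process percolates in all of them. Hence
\[1-P_r(k)\leq\exp\left(-2^{k-k_r}\right)+2^k\exp\left(-2^{L-r+1}\right).\]
As $k_r\leq L^{O(1)}$, both bounds follow.
\end{proof}

\begin{proof}[Proof of the upper bound on $\pb$ in Theorems~\ref{hyper} and~\ref{grid}]
Fix $\delta\in(0,1)$, let $L$ be the integer part of $2(1-\delta)\left(\frac12d\log n\right)^{1/2^{r-1}}$ and let $a:=k_{r-1}+L$. For large $d$, we have $k_r\leq(1-\delta)d\log n$ and $a=O(\sqrt{d\log n})=o(d)$. The grid has at most $(2n)^d\leq2^{L^{O(1)}}$ subcubes of dimension $a$. So, by Lemma~\ref{upper}, with high probability the $(r-1)$-bond process percolates in all of them. Also, there are $n^{d-a}=2^{(1-o(1))d\log n}$ disjoint subcubes of the form $[2]^a\times\{v\}$, and $P_r(a)\geq2^{-k_r-2}$. So, with high probability, the $r$-bond process percolates in one of these.

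When both events occur, the infection passes from that subcube through parallel subcubes to all of $[2]^a\times[n]^{d-a}$. Since $2a\leq d$, it then passes through subcubes whose directions are the last $a$ coordinates to all of $[n]^d$. Thus, $\pb([n]^d,r)\leq2^{-L}$, and the hypercube is the case $n=2$.
\end{proof}

\section{Concluding Remarks}
\label{concl}

We have found the leading term of $\log\pb(Q_d,r)$ for every fixed $r$. In the $r$-neighbour process, an infected vertex can do the work of up to $r$ infected edges, and the proof of Corollary~\ref{site} allows it to do so always. This is wasteful: for $r=2$, the correct constant is $2\sqrt2$ rather than $4$, by~\cite{BB}. A sharp result would have to balance the efficiency of an infected vertex against the number of positions available to it.

\begin{ques}
Does $d^{-1/2^{r-1}}\log p_c(Q_d,r)$ converge for every fixed $r$? If so, how does the limit depend on $r$?
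\end{ques}

Our argument ignores the bits which are needed to specify directions. These affect the critical probability by a factor which we expect to be polynomial in $d$.

\begin{prob}
Determine $\pb(Q_d,r)$ up to a constant factor for fixed $r\geq3$.
\end{prob}

Finally, the results of~\cite{ZZZ} and Theorem~\ref{hyper} cover graphs of minimum degree at least two and stars, respectively. It is natural to ask about the remaining graphs.

\begin{prob}
Let $H$ be a fixed subgraph of a hypercube with a vertex of degree one. Determine the asymptotics of the logarithm of the threshold at which a random subgraph of $Q_d$ becomes weakly $(Q_d,H)$-saturated.
\end{prob}

\end{document}
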